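\documentclass[12pt, leqno]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coh}{\operatorname{coh}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\qgr}{\operatorname{qgr}}
\newcommand{\QGr}{\operatorname{QGr}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title{Birational classification of noncommutative arithmetic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a semiprime noncommutative projective scheme of cohomological dimension one over an algebraically closed field, with finite dimensional cohomology and a dualizing object, has at most quadratic growth and is birational to an order on a scheme of dimension at most one. No hypothesis on growth or smoothness is made. It follows that noetherian Artin--Schelter Gorenstein algebras of dimension two have Gelfand--Kirillov dimension two, and that every prime flat noncommutative arithmetic surface in the sense of Borek is birational to an order on a commutative arithmetic scheme. The key result holds in all dimensions: if the function ring of such a scheme of cohomological dimension $d$ contains a field of transcendence degree $d$, then it is finite over its centre. We also construct classical integral models in two large classes of cases, and give a noncommutative arithmetic surface which is not itself an order.
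\end{abstract}

\section{Introduction}

There are two natural ways to say that a noncommutative projective scheme $\Proj A$ is a curve. One may ask that the graded algebra $A$ have quadratic growth, or that cohomology on $\Proj A$ vanish above degree one. The first notion is well understood. Artin and Stafford \cite{AS1}, \cite{AS2} showed that semiprime noetherian graded algebras of quadratic growth are described by orders on commutative curves. For the second notion, Reiten and Van den Bergh \cite{RV} classified the noetherian hereditary categories with Serre duality, which correspond to smooth curves. To our knowledge, without smoothness it was not known that cohomological dimension one implies quadratic growth.

The question matters in arithmetic. In order to extend Arakelov theory, Borek \cite{Bo} defined noncommutative arithmetic surfaces by cohomological conditions alone. His examples are all categories $\coh(\mathcal O)$ of modules over a coherent sheaf of algebras on a commutative arithmetic surface. His axioms, however, provide no underlying space, and for this reason he had to do without smooth hermitian metrics. One would therefore like to know which objects satisfy the axioms, and whether a Riemann surface lies behind each of them.

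We show that the cohomological notion of a curve implies the one defined by growth (Theorem \ref{curves}). We deduce, from Borek's axioms alone, that the function ring of a prime flat noncommutative arithmetic surface is finite dimensional over a finitely generated field of transcendence degree at most one over $\mathbb Q$ (Theorem \ref{surfaces}). Both results come from Theorem \ref{main}. It says that a commutative subfield of the function ring has transcendence degree at most the cohomological dimension, and that equality forces the function ring to be finite over its centre.

Homological upper bounds for subfields go back to Resco, Rosenberg, Schofield and Stafford; see Yekutieli and Zhang \cite{YZ2} and the references there. What is new here is the case of equality. Finiteness over a subfield was obtained from growth hypotheses in \cite{AS1} and by Bell \cite{Be}. We obtain it by comparing duality on $\Proj A$ with Serre duality on a commutative projective space. The statement is analogous to Strebel's theorem \cite{St} that a subgroup of full cohomological dimension in a Poincar\'e duality group has finite index.

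Section 2 collects facts on cohomology and graded quotient rings. Section 3 contains the results over a field. In Section 4 we turn to arithmetic surfaces. After the birational classification, we show that $A$ becomes classical after a finite birational extension if the genus is at least two, or if $A$ is a birationally commutative domain generated in degree one. We do not settle this integral statement in the remaining cases of genus at most one. A final example shows that the finite extension cannot be omitted.

\section{Preliminaries}

Let $A$ be a right noetherian, locally finite, $\mathbb N$-graded algebra over a field $k$ or over $\mathbb Z$. Modules are graded right modules unless stated otherwise, and $M[n]$ always denotes the degree shift. A module is \emph{torsion} if each of its elements is killed by some $A_{\ge j}$. As in \cite{AZ}, $\pi:\Gr A\to\QGr A$ is the quotient by the torsion modules, and $\qgr A$ is the category of noetherian objects of $\QGr A$. We write
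$$H^i(M)=\Ext^i_{\QGr A}(\pi A,\pi M),\qquad H^i_*(M)=\bigoplus_{n\in\mathbb Z}H^i(M[n]).$$
By \cite{AZ}, Proposition 7.2,
\begin{equation}\label{limit}
H^i_*(M)=\varinjlim_j\,\underline{\Ext}^i_A(A_{\ge j},M).
\end{equation}
Thus $H^i_*$ takes values in right $A$-modules and commutes with direct limits. We call $A$ \emph{H-finite} if $H^i(M)$ is finitely generated over the base ring for all $i$ and all finitely generated $M$. We write $\cd(\Proj A)\le d$ if $H^i=0$ for $i>d$.

For the rest of this section the base is a field $k$, the algebra $A$ is semiprime, and $P$ is a minimal prime ideal such that $R=A/P$ is infinite dimensional. Put $s(n)=\dim_kR_{\le n}$. Stephenson and Zhang \cite{SZ} proved that a right noetherian locally finite graded algebra has subexponential growth. Hence
\begin{equation}\label{growth}
\liminf_{n\to\infty}\frac{s(n+c)}{s(n-c)}=1\qquad\text{for every }c\ge0.
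\end{equation}

From now on, \emph{regular} means homogeneous and not a zero divisor. By the graded Goldie theorem \cite{GS}, every nonzero graded ideal of $R$ contains a regular element. In particular there are regular elements of positive degree. Inverting the regular elements gives a ring $Q=Q(R)$, which is a matrix ring, with shifted grading, over a graded division ring $\Delta[t^{\pm1};\sigma]$. We call $Q_0$ the \emph{function ring} of $R$. It is a finite product of matrix rings over the division algebra $\Delta$.

\begin{lemma}\label{ore}
\begin{itemize}
\item[(i)] The regular elements of $R$ also satisfy the left Ore condition.
\item[(ii)] $H^0_*(Q)=Q$. Hence $H^0_*(M)\subset Q$ for every submodule $M\subset Q$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This is a graded form of a result of Irving and Small \cite{IS}. Chains of graded left annihilators in $R$ have length at most the length $l$ of $Q$ as a graded left module. A nonzero graded left ideal $I$ has zero left annihilator, so it contains $l$ homogeneous elements with zero common left annihilator. This gives $s(n)\le l\dim I_{\le n+c}$ for some $c$. If $N$ nonzero graded left ideals form a direct sum, then $Ns(n)\le l\,s(n+c)$ for some $c$, and $N\le l$ by (\ref{growth}). So $R$ is graded left Goldie, and \cite{GS} applies on the left.

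(ii) Let $J$ be the intersection of the other minimal primes of $A$. Then $PJ=0$, and the image of $J$ in $R$ contains a regular element. Therefore every homomorphism $A_{\ge j}\to Q$ factors through $R_{\ge j}$. As $R_{\ge j}Q=Q$, it is left multiplication by a unique element of $Q$. Now use (\ref{limit}).
\end{proof}

The next lemma is our criterion for a function ring to be classical.

\begin{lemma}\label{periodic}
Let $K\subset Q_0$ be a subfield, finitely generated and of transcendence degree $e$ over $k$. Let $V\subset Q$ be a graded $(K,R)$-subbimodule. Suppose that $\dim_KV_n<\infty$ for all $n$, and that $V_n\neq0$ for arbitrarily negative $n$. Then $\Delta$ is finite over its centre, and the centre is a finitely generated field of transcendence degree $e$ over $k$.
\end{lemma}

\begin{proof}
Right multiplication by a regular element of degree $j$ is a $K$-linear injection $V_{n-j}\to V_n$. Apply this to one regular element of degree $r>0$. We find $n_0$ such that $\dim_KV_{n-r}=\dim_KV_n$ for all $n\le n_0$. Fix $n\le n_0$ with $V_n\ne0$.

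Let $q\in Q_0$. By Lemma \ref{ore}(i) we can write $q=b^{-1}a$ with $a,b\in R_j$ and $b$ regular. Then
$$\dim_KV_n=\dim_KV_{n-rj}\le\dim_KV_{n-j}\le\dim_KV_n.$$
Hence $V_{n-j}b=V_n$, and $V_nq=V_{n-j}a\subset V_n$. So $V_n$ is a $(K,Q_0)$-bimodule. Multiplying on the right by a suitable primitive idempotent, we obtain a nonzero $(K,\Delta)$-bimodule of finite dimension over $K$.

It follows that $\Delta$ satisfies a polynomial identity, so it is finite over its centre $Z$ by Kaplansky's theorem. The image of $K\otimes_kZ$ in the endomorphism ring of the bimodule is finite over $K$. Thus $Z$ embeds in a finite extension of $K$. Conversely, $K$ embeds in a matrix algebra over $Z$, and therefore in a finite extension of $Z$.
\end{proof}

\section{Function rings and cohomological dimension}

\subsection{Commutative subfields}

We keep the notation $A$, $P$, $R$, $Q$, $\Delta$. We assume that $A$ is H-finite and that $\cd(\Proj A)\le d<\infty$. Left multiplication on $R$ makes $H^i_*(R)$ an $(R,A)$-bimodule. Its graded dual
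$$W^i=H^i_*(R)^*,\qquad (a\psi b)(\xi)=\psi(b\xi a),$$
is an $(A,R)$-bimodule. We impose the following finiteness condition on duality.
\begin{itemize}
\item[(D)] For each $i\ge1$, either the right module $W^i$ is finitely generated, or it is torsion-free and $\pi W^i$ is noetherian.
\end{itemize}

There are two standard situations in which (D) holds.

Firstly, suppose that $d=1$ and that there is a \emph{dualizing object}, that is, an object $\omega\in\qgr A$ with $H^1(-)^*\cong\Hom(-,\omega)$. The right module $\Omega=H^1_*(A)^*$ is then $\bigoplus_n\Hom(\pi A,\omega[n])$. So it is torsion-free and $\pi\Omega=\omega$. Since $H^1$ is right exact, $W^1\subset\Omega$, and (D) follows. Note also that for $d=1$ the functor $H^1(-)^*$ is always represented by $\pi\Omega\in\QGr A$, by Watts' theorem; see \cite{YZ1}. So a dualizing object exists precisely when $\pi\Omega$ is noetherian.

Secondly, suppose that $A$ is prime, connected, noetherian on both sides, and has a balanced dualizing complex. Then $A$ is H-finite of finite cohomological dimension. The $W^i$ with $i\ge1$ are cohomology modules of that complex, so they are finitely generated \cite{V}.

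\begin{definition}
A homogeneous element $\psi\in W^i$ is \emph{generic} if $\psi b\neq0$ for every regular $b\in R$.
\end{definition}

\begin{lemma}\label{generic}
If $\dim_k\Delta=\infty$, then $W^\delta$ contains a generic element for some $\delta$ with $1\le\delta\le d$.
\end{lemma}

\begin{proof}
Suppose not. Fix $i\ge1$ and write $W=W^i$.

We first find a subbimodule $U\subset W$ which is finitely generated on the right and has the same left annihilator as $W$. In the first case of (D), take $U=W$. In the second, choose a finitely generated right submodule $U'$ with $W/U'$ torsion. For homogeneous $a\in A$, the module $(aU'+U')/U'$ is finitely generated and torsion, hence finite dimensional. As $A$ is a finitely generated algebra, $U=U'_{\ge m}$ is a subbimodule for large $m$. If $aU=0$, then $aW$ is torsion and thus zero.

Let $I_i\subset A$ be the left annihilator of $U$, and let $u_1,\dots,u_l$ be homogeneous right generators of $U$. The map $a\mapsto(au_j)_j$ embeds $A/I_i$ in a finite sum of shifts of $U$. By assumption $u_jb_j=0$ for some regular $b_j$, so $U$ is a quotient of a finite sum of shifts of the modules $R/b_jR$. Hence there are constants $C,c$ with
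$$\dim_k(A/I_i)_{\le n}\le C\big(s(n+c)-s(n-c)\big)\qquad\text{for all }n.$$
By (\ref{growth}), the right hand side is smaller than $s(n)$ for some $n$. So $I_i\not\subset P$.

The ideal $I=I_1\cap\dots\cap I_d$ is therefore not contained in $P$, and $H^i_*(R)I=0$ for all $i\ge1$. Present a finitely generated $R$-module $M$ as a quotient of a finitely generated free $R$-module. The long exact sequence and descending induction on $i$ give $H^i_*(M)I^{d+1-i}=0$ for $1\le i\le d+1$.

Choose a homogeneous $a\in I^d\setminus P$. For any $m\ge0$ there is an exact sequence
$$0\to M\to E\to R_{\ge m}\to0,\qquad E=\bigoplus_jR[-m_j],\quad m_j\ge m,$$
and it yields an exact sequence $H^0_*(E)\to H^0_*(R)\to H^1_*(M)$. The nonzero element $1\cdot a$ of $H^0_*(R)$ maps to zero, because $a$ kills $H^1_*(M)$. So it lifts, and $H^0(R[\deg a-m_j])\ne0$ for some $j$. Since $m$ is arbitrary, Lemma \ref{periodic} applies to $K=k$ and $V=H^0_*(R)$. It gives $\dim_k\Delta<\infty$, a contradiction.
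\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $A$ be a semiprime, right noetherian, locally finite, $\mathbb N$-graded algebra over a field $k$. Suppose that $A$ is H-finite and $\cd(\Proj A)\le d$. Let $P$ be a minimal prime such that $R=A/P$ is infinite dimensional and satisfies \textup{(D)}. If the function ring of $R$ contains a rational function field $K=k(f_1,\dots,f_e)$ with $e\ge1$, then $e\le d$. If $e=d$, then $\Delta$ is finite over its centre, which is a finitely generated field of transcendence degree $d$.
\end{theorem}

\begin{proof}
The algebra $\Delta$ is infinite dimensional. So Lemma \ref{generic} provides $\delta\le d$, an integer $n_1$, and a generic functional $\psi$ on $H^\delta(R[n_1])$.

\emph{Step 1: a family of modules over $\mathbb P^e$.} Put $f_0=1$ and $S=k[x_0,\dots,x_e]$. For $m\ge0$ let
$$M_m=\sum_{g\in S_m}g(f)R\subset Q.$$
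In this proof, subscripts on $M$ and on similar bigraded objects refer to the degree in $x$. Let $x_i:M_m\to M_{m+1}$ be left multiplication by $f_i$. Then $M=\bigoplus_mM_m$ is a cyclic bigraded module over the right noetherian ring $A[x]=A\otimes_kS$.

Let $C(M)$ be the \v Cech complex $\bigoplus M_{x_i}\to\bigoplus M_{x_ix_j}\to\cdots$, starting in degree zero. For $m\in\mathbb Z$, let $C_m$ be its part of $x$-degree $m$. This is a complex of graded $A$-modules. The map $M_m\to C_m$ is a quasi-isomorphism for all large $m$. Indeed, the local cohomology of a finitely generated $A[x]$-module with respect to $(x_0,\dots,x_e)$ vanishes in large $x$-degree. This is clear for free modules, and follows in general by descending induction on the cohomological degree. We fix one such $m=m_0\ge0$.

\emph{Step 2: cohomology along the family.} For $m,n\in\mathbb Z$, let $T(m,n)$ be the hypercohomology group $H^\delta(C_m[n])$. In particular,
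$$T(m_0,n)=H^\delta(M_{m_0}[n]).$$
Let $\mathcal H^q_n$ be the sheaf on $\mathbb P^e$ associated with the graded $S$-module $\bigoplus_mH^q(M_m[n])$. This $S$-module is finitely generated, as it is for any finitely generated bigraded $A[x]$-module in place of $M$. For free modules this is H-finiteness, and the general case follows by descending induction on $q$. So $\mathcal H^q_n$ is coherent. Since cohomology commutes with direct limits,
\begin{equation}\label{rank}
\rk\mathcal H^q_n=\dim_KH^q(KR[n]).
\end{equation}

There is a spectral sequence, compatible with multiplication by elements of $S$,
\begin{equation}\label{spectral}
H^p(\mathbb P^e,\mathcal H^q_n(m))\Longrightarrow H^{p+q}(C_m[n]).
\end{equation}
To construct it, take an injective resolution $E^\bullet$ of the bigraded $A[x]$-module $M$. Each $E^q_m$ is an injective graded $A$-module, because $A[x]$ is free over $A$. The terms of $C(E^q)_m$ are finite sums of direct limits of such modules, so they are acyclic for $H^*(-[n])$. Hence $H^*(C_m[n])$ is the cohomology of the degree $m$ part of the total \v Cech complex of the complex of $S$-modules $\bigoplus_jH^0(E^\bullet_j[n])$. The sequence (\ref{spectral}) is a spectral sequence of this double complex.

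\emph{Step 3: a vanishing statement.} Fix $n$, and suppose that $\mathcal H_n^{\delta-e}$ has rank zero. This includes the case $\delta<e$. We claim that there is a homogeneous unit $w$ of $Q$, lying in $M_{m_0}$, such that left multiplication by $w$ induces the zero map
\begin{equation}\label{zero}
H^\delta(R[n-\deg w])\longrightarrow H^\delta(M_{m_0}[n]).
\end{equation}

For $m\ll0$ and $0\le p\le e$, Serre duality on $\mathbb P^e$ gives
$$H^p(\mathbb P^e,\mathcal H_n^{\delta-p}(m))^*=H^0\big(\mathbb P^e,\mathcal Ext^{e-p}(\mathcal H_n^{\delta-p},\omega_{\mathbb P^e})(-m)\big).$$
The $\mathcal Ext$ sheaves here have rank zero. For $p<e$ this is automatic, and for $p=e$ it is our assumption. So one nonzero form $h\in S$ kills them all. By (\ref{spectral}), $h^{e+1}$ kills $T(m,n)$ for $m\ll0$. Multiplying by a power of $x_0$, we obtain $m<0$ and a nonzero form $g$ of degree $m_0-m$ such that
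$$g:T(m,n)\to T(m_0,n)\quad\text{is zero.}$$

Regard the localizations of $M$ as submodules of $Q$ in each $x$-degree, by sending $x_i$ to $f_i$. Then $(M_{x_i})_m\supset f_i^mR$. Choose a regular $b\in R$ with $f_i^{-m}b\in R$ for all $i$. Left multiplication by $b$ defines a morphism of complexes $R[-\deg b]\to C_m$. Its composite with $g:C_m\to C_{m_0}$ lands in the zeroth cohomology module $M_{m_0}$ of $C_{m_0}$, and it is left multiplication by $w=g(f)b$. This proves the claim.

\emph{Step 4: conclusion.} By Lemma \ref{ore}(i) there is a regular $u\in R$ with $uM_{m_0}\subset R$. We may take $\deg u$ arbitrarily large. Put $n=n_1-\deg u$. If $\mathcal H_n^{\delta-e}$ had rank zero, then $uw$ would be a regular element of $R$, and (\ref{zero}) would give $\psi\cdot uw=0$. This is impossible, because $\psi$ is generic.

Thus $\mathcal H_n^{\delta-e}$ has positive rank for arbitrarily negative $n$. In particular $e\le\delta\le d$. If $e=d$, then $\delta-e=0$. By (\ref{rank}) and Lemma \ref{ore}(ii), the bimodule $V=H^0_*(KR)$ then satisfies the hypotheses of Lemma \ref{periodic}, which completes the proof.
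\end{proof}

\subsection{Cohomological dimension one}

When $d=1$, a single transcendental element puts us in the case of equality.

\begin{theorem}\label{curves}
Let $A$ be a semiprime, right noetherian, locally finite, $\mathbb N$-graded algebra over an algebraically closed field $k$. Suppose that $A$ is H-finite, that $\cd(\Proj A)\le1$, and that there is a dualizing object. Then $\dim_kA_n=O(n)$. For every minimal prime $P$ of infinite codimension, the function ring of $A/P$ is a product of matrix algebras over $k$ or over the function field of a curve.
\end{theorem}

\begin{proof}
Let $R=A/P$. If $\Delta\ne k$, then $\Delta$ contains a transcendental element $f$, and $k(f)$ embeds diagonally in $Q_0$. By Theorem \ref{main} and Tsen's theorem, $\Delta$ is then the function field of a curve.

Since $A$ embeds in the product of its minimal prime factors, it remains to bound $\dim R_n$. We use the standard estimate of poles, as in \cite{AS1}. Choose a regular element $c$ of degree $r>0$. The Veronese ring $R^{(r)}$ is right noetherian, hence finitely generated, and $R$ is a finite right module over it (\cite{AZ}, Proposition 5.10). Write $R_{nr}=U_nc^n$ with $U_n\subset Q_0$. It suffices to show $\dim U_n=O(n)$, and this is clear if $\Delta=k$.

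Otherwise the centre of $Q_0$ is the ring of rational functions on a smooth projective curve $C$, possibly disconnected. Conjugation by $c$ gives an automorphism $\tau$ of $Q_0$, and hence of $C$. Let $\Lambda$ be an $\mathcal O_C$-order in $Q_0$, and suppose that $R^{(r)}$ is generated in degrees at most $j_0$. Choose an effective divisor $E$ with $\tau(\Lambda)\subset\Lambda(E)$ and $U_j\subset H^0(C,\Lambda(E))$ for $j\le j_0$. For $n\ge1$, the elements of $U_n$ are then sections of
$$\Lambda(E)\cdot\tau(\Lambda(E))\cdots\tau^{n-1}(\Lambda(E))\subset\Lambda\Big(2\sum_{i=0}^{n-1}\tau^iE\Big).$$
The inclusion is obtained by absorbing the orders one at a time, starting from the right. The divisor has degree $O(n)$, so $\dim U_n=O(n)$.
\end{proof}

If $A$ is also left noetherian, Theorem \ref{curves} supplies the growth hypothesis under which the structure theory of \cite{AS2} is developed. With a two-sided duality we can also dispense with semiprimeness.

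\begin{corollary}
Let $A$ be a connected graded algebra over an algebraically closed field, noetherian on both sides. If $A$ has a balanced dualizing complex and $\cd(\Proj A)\le1$, then $\operatorname{GKdim}A\le2$. If $A$ is Artin--Schelter Gorenstein of injective dimension two, then $\operatorname{GKdim}A=2$.
\end{corollary}

\begin{proof}
A balanced dualizing complex exists if and only if the condition $\chi$ holds and the cohomological dimension is finite, on both sides \cite{V}. These properties and the bound $\cd\le1$ pass to graded factor rings (\cite{AZ}, Theorem 8.3 and Corollary 8.4). So Theorem \ref{curves} applies to $A/N$, where $N$ is the nilradical. The finitely many nonzero modules $N^i/N^{i+1}$ are finitely generated over $A/N$, whence $\dim A_n=O(n)$.

In the Gorenstein case the hypotheses hold by \cite{AZ}, Theorem 8.1. Suppose that $\operatorname{GKdim}A<2$. Then $\operatorname{GKdim}A\le1$ by Bergman's gap theorem \cite{KL}, and $A$ satisfies a polynomial identity \cite{SSW}. But for connected graded noetherian PI algebras of finite injective dimension, the injective and Gelfand--Kirillov dimensions agree \cite{StZ}. This is a contradiction.
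\end{proof}

\section{Noncommutative arithmetic surfaces}

\subsection{The birational classification}

\begin{definition}[Borek \cite{Bo}]
Let $A$ be a right noetherian, locally finite, $\mathbb N$-graded $\mathbb Z$-algebra. Then $\Proj A$ is a \emph{noncommutative arithmetic surface} if $A\otimes\mathbb R$ is right noetherian, $A$ is H-finite, $\cd(\Proj A)=1$, and the functor $\Hom_{\mathbb Z}(H^1(-),\mathbb Z)$ is represented by an object $\omega$ of $\qgr A$.
\end{definition}

We call the surface \emph{prime} or \emph{flat} if $A$ is prime or flat over $\mathbb Z$, respectively. For a prime flat surface we use the notation $Q$, $Q_0$, $\Delta$ of Section 2 for the prime algebra $A_{\mathbb Q}=A\otimes\mathbb Q$.

\begin{theorem}\label{surfaces}
Let $\Proj A$ be a prime flat noncommutative arithmetic surface. Then $\rk_{\mathbb Z}A_n=O(n)$, and $\Delta$ is finite over its centre $F$. Either $F$ is the function field of a commutative arithmetic surface, or $F$ is a number field and the ranks of the $A_n$ are bounded.
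\end{theorem}

\begin{proof}
Let $k$ be $\mathbb Q$ or $\mathbb C$. The algebra $A_k=A\otimes k$ is right noetherian, and it is semiprime because the characteristic is zero. By (\ref{limit}) and flatness of $k$, the cohomology of an $A_k$-module is the same over $A_k$ and over $A$. Thus $\cd(\Proj A_k)\le1$. Moreover $H^i_*(A_k)=H^i_*(A)\otimes k$. This gives H-finiteness for free modules, and then for all finitely generated modules by descending induction. It also gives
$$H^1_*(A_k)^*=\Big(\bigoplus_n\Hom(\pi A,\omega[n])\Big)\otimes k.$$
The module in brackets is torsion modulo a finitely generated submodule, so $\Proj A_k$ has a dualizing object. Theorem \ref{curves} for $A_{\mathbb C}$ now yields the bound on the ranks.

If $\Delta$ contains an element transcendental over $\mathbb Q$, we apply Theorem \ref{main} to $A_{\mathbb Q}$. It shows that $\Delta$ is finite over $F$, and that $F$ is finitely generated of transcendence degree one.

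Suppose now that $\Delta$ is algebraic over $\mathbb Q$. Regular elements of $A$ remain regular in $A_{\mathbb C}$, and hence modulo each minimal prime $P$ of $A_{\mathbb C}$. So $Q_0\otimes\mathbb C$ embeds in $\prod_PQ(A_{\mathbb C}/P)_0$. By Theorem \ref{curves} this product is an artinian PI ring. Therefore $\Delta$ is finite over $F$, and the size of a set of nonzero orthogonal idempotents in $F\otimes\mathbb C$ is bounded. Since $F$ is algebraic, it is a number field. The dimensions of the $Q_n$ over $\mathbb Q$ are then bounded.
\end{proof}

\subsection{Integral models}

In the first case of Theorem \ref{surfaces}, we define the \emph{genus} of $\Proj A$ to be the genus of $F$ over its field of constants.

\begin{theorem}\label{genus}
Let $\Proj A$ be a prime flat noncommutative arithmetic surface of genus at least two. Then $A$ is a PI ring and is noetherian on both sides. There is a graded ring $B$ with $A\subset B\subset Q$, finite over $A$ on both sides, such that $\qgr B\simeq\coh(\mathcal O)$. Here $\mathcal O$ is a torsion-free coherent sheaf of algebras on an integral projective $\mathbb Z$-scheme $X$ with function field $F$.
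\end{theorem}

\begin{proof}
The automorphism group of $F$ is finite. By the Skolem--Noether theorem, a power of the automorphism $\sigma$ of $\Delta$ is inner. So $Q$ is finite over its centre, which is a Laurent polynomial ring over $F$. Thus $A$ is a prime right noetherian PI ring, and it is left noetherian by Cauchon's theorem (\cite{MR}, 13.6.15).

Let $T$ be the central subring of $Q$ generated by the coefficients of the characteristic polynomials of the elements of $A$. It is graded, because by Amitsur's formula homogeneous elements suffice. Put $B=TA$. The trace ring of a noetherian prime PI ring is a finite module over that ring. For a finitely generated prime PI ring, $T$ is finitely generated and the trace ring is finite over $T$. For both facts see \cite{MR}, 13.9.11.

Let $X=\Proj T$. Taking traces of central elements shows that its function field is $F$. Choose $r$ such that $T^{(r)}$ is generated in degree one over $T_0$. Grouping degrees in blocks of length $r$ identifies graded $B$-modules with graded modules over $\bigoplus_n(B_{nr+j-i})_{0\le i,j<r}$. This is a finite $T^{(r)}$-algebra. Let $\mathcal O$ be the associated sheaf on $X$. Serre's theorem gives the equivalence.
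\end{proof}

Restriction of scalars is then an exact functor $\coh(\mathcal O)\to\qgr A$, and it preserves the groups $H^i$ by \cite{AZ}, Theorem 8.3. Modules over $\mathcal O$ are in particular coherent sheaves on $X$, so on this finite cover the usual smooth hermitian metrics make sense.

If the function ring is commutative, a different argument works in every genus, and indeed in every dimension. Recall from \cite{AV} the twisted homogeneous coordinate ring
$$B(X,\mathcal L,\sigma)=\bigoplus_{n\ge0}H^0(X,\mathcal L_n),\qquad\mathcal L_n=\mathcal L\otimes\sigma^*\mathcal L\otimes\dots\otimes(\sigma^{n-1})^*\mathcal L.$$
We use the following results of Keeler \cite{Ke}, valid for $X$ projective over a commutative noetherian ring. The group of invertible sheaves modulo numerical equivalence is finitely generated. If $\sigma$ acts on it quasi-unipotently and some $\mathcal L_n$ is ample, then $\mathcal L$ is left and right $\sigma$-ample, and $\qgr B(X,\mathcal L,\sigma)\simeq\coh X$.

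\begin{theorem}\label{commutative}
Let $k$ be $\mathbb Z$ or a finite field. Let $A\neq k$ be a right noetherian locally finite graded $k$-algebra, generated by $A_1$ over $A_0=k$. Suppose that $A$ is a domain whose function ring is a field $F$. Then there are an integral projective $k$-scheme $X$ with function field $F$, an automorphism $\sigma$ of $X$, and a $\sigma$-ample sheaf $\mathcal L$, such that $A\subset B(X,\mathcal L,\sigma)$ and this extension is finite on both sides.
\end{theorem}

Over $\mathbb C$ this is false. Rogalski and Sierra \cite{RS} constructed noetherian examples in which the birational map is not an automorphism of any projective model.

\begin{proof}
We use the multilinearized relations of Artin, Tate and Van den Bergh \cite{ATV}. Write $Q=F[z^{\pm1};\sigma]$ with $0\ne z\in A_1$, and $A_1=Vz$. Let $v_0,\dots,v_r$ be a basis of $V$, and put
$$p_i=(\sigma^iv_0:\dots:\sigma^iv_r)\in\mathbb P^r(F),\qquad i\in\mathbb Z.$$
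Let $X_n\subset(\mathbb P^r_k)^n$ be the closure of $(p_0,\dots,p_{n-1})$, and let $F_n\subset F$ be its function field. If $F_{n+1}\ne F_n$, or if $F_{n+1}\ne\sigma F_n$, then $\rk A_{n+1}\ge2\rk A_n$. Each of the two equalities, once true, holds for all larger $n$. So subexponential growth implies $F_n=F$ for large $n$.

Being right noetherian, $A$ has defining relations of degree at most some $\rho$. Let $\mathbb F$ be a finite field over $k$. Call a sequence of points of $\mathbb P^r(\mathbb F)$ \emph{admissible} if each relation, viewed as a multilinear form, vanishes on every block of consecutive terms of the appropriate length.

The admissible sequences indexed by $\mathbb N$ form a compact subset $\Sigma$ of $\mathbb P^r(\mathbb F)^{\mathbb N}$. A sequence $x\in\Sigma$ corresponds to a right ideal $J_x\subset A\otimes_k\mathbb F$ of codimension one in every degree. Suppose $J_x$ is generated in degrees at most $N$. If $y\in\Sigma$ has the same first $N$ terms as $x$, then $J_x\subset J_y$, so $x=y$. Thus $\Sigma$ is discrete, and therefore finite. It follows that every admissible sequence indexed by $\mathbb Z$ is periodic.

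Now let $x,y$ be two such periodic sequences which agree on a block of length $\rho$. The sequence that follows $x$ up to this block and $y$ afterwards is admissible, hence periodic. It therefore equals both $x$ and $y$.

Every closed point of $X_{n+1}$ is the centre of a valuation of $F$ with finite residue field; one composes the valuations attached to a flag of subschemes. Specializing all the $p_i$ along this valuation, we see that every point of $X_{n+1}$ over the algebraic closure of a finite field extends to an admissible sequence, indexed by $\mathbb Z$, over a finite field. So for large $n$ the two projections $\alpha,\beta:X_{n+1}\to X_n$, which omit the last and the first coordinate, are injective on these points. Being proper and birational, they are finite and birational. Normalization is finite for schemes of finite type over $k$, so both towers stabilize. Hence $\alpha$ and $\beta$ are isomorphisms for large $n$.

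Fix such an $n$. Put $X=X_n$ and $\sigma=\beta\alpha^{-1}$, and let $\mathcal L$ be the pullback of $\mathcal O(1)$ from the first factor. Then $A\subset B=B(X,\mathcal L,\sigma)$, and $A_n$ defines a closed embedding of $X$. On each geometric closed fibre, the image of $A$ generates an algebra of subexponential growth whose part of degree $n$ defines a closed embedding. By \cite{RZ}, Lemma 3.4 and Proposition 3.5, this forces $\sigma$ to be quasi-unipotent on the fibre. Numerical equivalence on $X$ is tested on closed fibres, so $\mathcal L$ is $\sigma$-ample.

Let $\mathcal K$ be the kernel of $A_1\otimes\mathcal O_X\to\mathcal L$. For large $m$, left and right $\sigma$-ampleness give
$$H^1(X,\mathcal L_m\otimes(\sigma^m)^*\mathcal K)=H^1(X,\mathcal K\otimes\sigma^*\mathcal L_m)=0.$$
Hence $B_mA_1=B_{m+1}=A_1B_m$, and $B$ is finite over $A$ on both sides.
\end{proof}

Finally, we show that a noncommutative arithmetic surface need not itself be of the form $\coh(\mathcal O)$. The construction is an arithmetic variant of the familiar gluing that produces noetherian PI rings which are not finite over their centres.

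\begin{example}[A surface which is not an order]
Let $S=\bigoplus_n\mathbb Z[x,y]_{2n}$, $B=M_2(S)$ and $I=2B$. Define finite graded homomorphisms $\varphi_1,\varphi_2:\mathbb F_2[s,t]\to S/2S$ by
$$\varphi_1(s)=x^2,\qquad\varphi_2(s)=x^2+xy,\qquad\varphi_1(t)=\varphi_2(t)=y^2.$$
Let $A\subset B$ consist of the matrices congruent modulo $2$ to $\operatorname{diag}(\varphi_1u,\varphi_2u)$ for some $u$. Then $A$ is prime and flat, $A/I\cong\mathbb F_2[s,t]$, $A\otimes\mathbb R=B\otimes\mathbb R$, and $B$ is finite over $A$ on both sides. For a right ideal $J$ of $A$, the module $JI$ is a right ideal of $B$, and $J/JI$ lies in the noetherian $A/I$-module $JB/JI$. So $A$ is right noetherian, and likewise left noetherian.

The cohomology of $B$-modules and of $A/I$-modules may be computed over these rings (\cite{AZ}, Theorem 8.3). For an $A$-module $M$, the kernel and cokernel of $M\otimes_AI\to M$ are $A/I$-modules, while $M\otimes_AI$ is a $B$-module. Hence $A$ is H-finite and $\cd(\Proj A)=1$. The graded $\mathbb Z$-dual of $H^1_*(A)$ embeds in that of $H^1_*(I)$, which is $B[-1]$. It is thus finitely generated, and by Watts' theorem it provides a dualizing object. So $\Proj A$ is a noncommutative arithmetic surface.

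Call two simple objects \emph{linked} if they are equivalent under the relation generated by $\Ext^1\ne0$. In a category $\coh(\mathcal O)$ over a noetherian scheme, linked simple objects have the same support, so every linkage class is finite. We exhibit an infinite class in $\qgr A$.

For $\tau\in\overline{\mathbb F}_2$, let $\mathcal S_\tau$ be the simple object of $\qgr A/I$ at the closed point $(\tau:1)$. Let $G$ be the ring of Witt vectors of length two over $\mathbb F_2(\tau)$, and let $\tilde\tau\in G$ lift $\tau$. Let $B$ act on $N=\bigoplus_{n\ge0}G^2$ by evaluation at $(x,y)=(\tilde\tau,1)$. Over $A$, each of $N/2N$ and $2N$ is the direct sum of its two coordinate parts. In $\qgr A$, the first part is a sum of copies of $\mathcal S_{\tau^2}=\mathcal S_\tau$, and the second is a sum of copies of $\mathcal S_{\tau^2+\tau}$.

Suppose these two objects were not linked. In large degrees we would then have $N=N'\oplus N''$, where $N'$ maps onto the first coordinate of $N/2N$ and meets $2N$ in its first coordinate. But $2e_{12}\in A_0$ sends any lift of $(1,0)$ to $(0,2)$, which does not lie in $N'$. Hence $\mathcal S_\tau$ is linked to $\mathcal S_{\tau^2+\tau}$ for every $\tau$. The $n$-th iterate of $\tau\mapsto\tau^2+\tau$ has $2^n$ distinct zeros, so the linkage class of $\mathcal S_0$ is infinite.
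\end{example}

\begin{thebibliography}{SSW}

\bibitem[AS1]{AS1} M. Artin, J. T. Stafford, \emph{Noncommutative graded domains with quadratic growth}, Invent. Math. 122 (1995).

\bibitem[AS2]{AS2} M. Artin, J. T. Stafford, \emph{Semiprime graded algebras of dimension two}, J. Algebra 227 (2000).

\bibitem[ATV]{ATV} M. Artin, J. Tate, M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, The Grothendieck Festschrift I, Birkh\"auser, 1990.

\bibitem[AV]{AV} M. Artin, M. Van den Bergh, \emph{Twisted homogeneous coordinate rings}, J. Algebra 133 (1990).

\bibitem[AZ]{AZ} M. Artin, J. J. Zhang, \emph{Noncommutative projective schemes}, Adv. Math. 109 (1994).

\bibitem[Be]{Be} J. P. Bell, \emph{Division algebras of Gelfand--Kirillov transcendence degree 2}, Israel J. Math. 171 (2009).

\bibitem[Bo]{Bo} T. Borek, \emph{Arakelov theory of noncommutative arithmetic surfaces}, arXiv preprint, 2008.

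\bibitem[GS]{GS} K. R. Goodearl, J. T. Stafford, \emph{The graded version of Goldie's theorem}, Contemp. Math. 259 (2000).

\bibitem[IS]{IS} R. S. Irving, L. W. Small, \emph{The Goldie conditions for algebras with bounded growth}, Bull. London Math. Soc. 15 (1983).

\bibitem[Ke]{Ke} D. S. Keeler, \emph{Ample filters of invertible sheaves}, J. Algebra 259 (2003); corrected version, arXiv:math/0108068.

\bibitem[KL]{KL} G. R. Krause, T. H. Lenagan, \emph{Growth of Algebras and Gelfand--Kirillov Dimension}, revised edition, Amer. Math. Soc., 2000.

\bibitem[MR]{MR} J. C. McConnell, J. C. Robson, \emph{Noncommutative Noetherian Rings}, revised edition, Amer. Math. Soc., 2001.

\bibitem[RV]{RV} I. Reiten, M. Van den Bergh, \emph{Noetherian hereditary abelian categories satisfying Serre duality}, J. Amer. Math. Soc. 15 (2002).

\bibitem[RS]{RS} D. Rogalski, S. J. Sierra, \emph{Some projective surfaces of GK-dimension 4}, Compos. Math. 148 (2012).

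\bibitem[RZ]{RZ} D. Rogalski, J. J. Zhang, \emph{Canonical maps to twisted rings}, Math. Z. 259 (2008); numbering as in arXiv:math/0409405.

\bibitem[SSW]{SSW} L. W. Small, J. T. Stafford, R. B. Warfield, \emph{Affine algebras of Gelfand--Kirillov dimension one are PI}, Math. Proc. Cambridge Philos. Soc. 97 (1985).

\bibitem[StZ]{StZ} J. T. Stafford, J. J. Zhang, \emph{Homological properties of (graded) Noetherian PI rings}, J. Algebra 168 (1994).

\bibitem[SZ]{SZ} D. R. Stephenson, J. J. Zhang, \emph{Growth of graded Noetherian rings}, Proc. Amer. Math. Soc. 125 (1997).

\bibitem[St]{St} R. Strebel, \emph{A remark on subgroups of infinite index in Poincar\'e duality groups}, Comment. Math. Helv. 52 (1977).

\bibitem[V]{V} M. Van den Bergh, \emph{Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra 195 (1997).

\bibitem[YZ1]{YZ1} A. Yekutieli, J. J. Zhang, \emph{Serre duality for noncommutative projective schemes}, Proc. Amer. Math. Soc. 125 (1997).

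\bibitem[YZ2]{YZ2} A. Yekutieli, J. J. Zhang, \emph{Homological transcendence degree}, Proc. London Math. Soc. 93 (2006).

\end{thebibliography}

\end{document}
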